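\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Energy}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}

\title{Supercritical equivariant polyharmonic maps from $\R^d$ into $S^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $O(d)$-equivariant extrinsic $m$-polyharmonic maps from $\R^d$ into $S^d$, for all $m\ge2$ and $d>2m$. We prove that non-constant smooth maps of this kind always exist. If $m=2$ or $d\le 2m+4$, then every equivariant weak solution, apart from the constants and the equator maps, is smooth and is a heteroclinic orbit from a pole to the equator. This classification is false for all but finitely many of the remaining pairs $(m,d)$. For each $m\ge3$ and large $d$ it fails even among smooth maps, and there are entire triharmonic maps that wind around $S^d$ infinitely often.
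\end{abstract}

\maketitle

\section{Introduction}
Cooper~\cite[Theorem 2]{Co20} proved that non-trivial equivariant biharmonic maps from $\R^5$ into $S^5$ exist, and that each is a heteroclinic orbit running from a pole to the equator. The purpose of this paper is to find out how far this theorem extends when both the dimension and the order of the equation vary.

Throughout, $m\ge2$ and $d\ge 2m+1$ are integers, and $a:=d-2m$. A map $u\in H^m_{\rm loc}(\R^d;S^d)$ is \emph{weakly $m$-polyharmonic} if it is a critical point of $\int|D^mu|^2\,dx$, that is,
\begin{equation}\label{eq:weak}
\int D^mu\cdot D^m\big(\zeta-(\zeta\cdot u)u\big)\,dx=0\quad\text{for all }\zeta\in C_c^\infty(\R^d;\R^{d+1}).
\end{equation}
For smooth $u$ this says that $\Delta^mu$ is parallel to $u$. The case $m=2$ is that of extrinsic biharmonic maps. We call $u$ \emph{equivariant} if
\[
u(x)=\Upsilon(\psi)(x):=\Big(\frac{x}{|x|}\sin\psi(|x|),\ \cos\psi(|x|)\Big),\qquad \psi\in C((0,\infty);\R).
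\]
We impose no condition on $\psi$ at the origin.

Put $\phi(s)=\psi(e^s)$. For a spherical harmonic $Y$ of degree $\ell$ we have $-\Delta(r^\lambda Y)=(\ell-\lambda)(\lambda+\ell+d-2)r^{\lambda-2}Y$. Hence, away from the origin, the equation becomes
\begin{equation}\label{eq:ODE}
\cos\phi\;P_1(\p_s)\sin\phi-\sin\phi\;P_0(\p_s)\cos\phi=0,
\end{equation}
where
\[
P_\ell(\lambda):=\prod_{j=0}^{m-1}(\ell+2j-\lambda)(a+\ell+2j+\lambda).
\]
We view~\eqref{eq:ODE} as a dynamical system for $(\phi,\phi',\dots,\phi^{(2m-1)})$. Its equilibria are the \emph{poles} $\phi\in\pi\Z$, which give constant maps, and the \emph{equators} $\phi\in\pi/2+\pi\Z$, which give the equator maps $(\pm x/|x|,0)$. The harmonic map analogue is the damped pendulum studied by J\"ager and Kaul~\cite{JK}. The stability of the equator maps was settled in~\cite{HT} for $m=2$ and in~\cite{FMR} for all $m$.

We now state our results. Existence requires no restriction.

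\begin{theorem}\label{thm:exist}
For all $m\ge2$ and $d\ge2m+1$ there is a non-constant equivariant $m$-polyharmonic map $u\in C^\infty(\R^d;S^d)$.
\end{theorem}

The next theorem is the classification.

\begin{theorem}\label{thm:class}
Suppose that
\begin{equation}\label{eq:range1}
m=2,\qquad\text{or}\qquad d\le2m+4,\qquad\text{or}\qquad m=3\text{ and }d\le30.
\end{equation}
\begin{enumerate}[(i)]
\item Let $u=\Upsilon(\psi)$ be weakly $m$-polyharmonic on $\R^d$, and neither constant nor an equator map. Then $u$ is smooth, and $\phi$ is a heteroclinic orbit from a pole to an equator.
\item There is such a map with $\psi(0)=0$ and $\psi(r)\to\pi/2$ as $r\to\infty$.
\item Suppose further that
\begin{equation}\label{eq:range2}
m=2,\qquad\text{or}\qquad d\le2m+2,\qquad\text{or}\qquad m=3\text{ and }d\le20.
\end{equation}
Then each map in (i) with $\psi(0)=0$ satisfies $0<|\psi|<\pi$ on $(0,\infty)$, and $\phi$ connects the origin to $(\pm\pi/2,0,\dots,0)$.
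\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:reg} below, the theorem applies to every non-trivial solution of~\eqref{eq:ODE} on $\R$ with $\phi(-\infty)=0$. Its case $(m,d)=(2,5)$ therefore contains~\cite[Theorem 2]{Co20}.

One might expect the classification to hold for all $d>2m$, as it does for $m=1$ and $m=2$. This is false for every higher order.

\begin{theorem}\label{thm:larged}
For each $m\ge3$ there is a $d_0(m)$ such that, for $d\ge d_0(m)$, the smooth $m$-polyharmonic maps $\Upsilon(\psi):\R^d\to S^d$ with $\psi(0)=0$ include:
\begin{enumerate}[(i)]
\item uncountably many, no two related by a dilation, for which $\psi$ has no finite limit at infinity;
\item one for which $\psi(r)\to\pi/2$ as $r\to\infty$; and
\item if $m=3$, one for which $r\psi'(r)\ge1/2$ for large $r$, so that $\psi(r)\to\infty$.
\end{enumerate}
\end{theorem}

Part (iii) should be compared with~\cite[Theorem 3]{Co20}, where infinite winding occurs at the boundary of a ball. For large $m$, the classification of weak solutions fails as soon as $d>2m+4$.

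\begin{theorem}\label{thm:largem}
There is an $m_0$ such that, for all $m\ge m_0$ and $d\ge2m+5$, there are $\Lambda>1$ and a weakly $m$-polyharmonic map $\Upsilon(\psi)$ on $\R^d$ with $\psi(\Lambda r)=\psi(r)+\pi$ for all $r>0$.
\end{theorem}

Theorems~\ref{thm:larged} and~\ref{thm:largem} together show that~\eqref{eq:range1} is optimal up to a finite set.

\begin{corollary}
The statement of Theorem~\ref{thm:class}(i) is false for all but finitely many pairs $(m,d)$ with $m\ge3$ and $d\ge2m+5$.
\end{corollary}

We do not determine this finite set. Since the maps in Theorem~\ref{thm:largem} are singular, the classification of smooth maps remains open when~\eqref{eq:range1} fails and $d<d_0(m)$. We also do not address uniqueness of the heteroclinic orbit, which is proved in~\cite{Co15} for the critical case $(m,d)=(2,4)$.

The argument of~\cite{Co20} uses a monotone energy, invariant cones for the fourth-order equation, and interval arithmetic. We keep the first ingredient and replace the other two by weighted Pohozaev identities and degree theory. Our energy is a radial counterpart of the monotonicity formulas of~\cite{CWY} for $m=2$, and of~\cite{Bl} ($d\le20$) and~\cite{LWZ} ($d\le30$) for $m=3$. Topological shooting with several parameters is also used, for a different polyharmonic equation, in~\cite{Ko}.

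The paper is organised as follows. Section~\ref{sec:prelim} treats regularity and records the basic identity, and Section~\ref{sec:bounds} contains a priori bounds. We prove Theorem~\ref{thm:exist} in Section~\ref{sec:exist}, and Theorem~\ref{thm:class} in Sections~\ref{sec:hetero} and~\ref{sec:return}. Theorems~\ref{thm:larged} and~\ref{thm:largem} are proved in Sections~\ref{sec:larged} and~\ref{sec:largem}.

{\bf Notation.}
We write $f=\sin\phi$, $g=\cos\phi$, $v=(f,g)$, $\p=\p_s$, and $c:=P_1(0)>0$. The index $\ell$ is $0$ or $1$. Constants $C$ may change from line to line and, unless stated otherwise, may depend on $m$ and $d$.

\section{Preliminaries}\label{sec:prelim}
Give $\phi^{(j)}$ the weight $j$. By induction, $v^{(k)}-\phi^{(k)}(g,-f)$ is a combination of $v$ and $(g,-f)$ whose coefficients are polynomials of weight $k$ in $\phi',\dots,\phi^{(k-1)}$. Also,
\[
P_\ell(\lambda)=(-1)^m\big(\lambda^{2m}+ma\lambda^{2m-1}+\cdots\big).
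\]
Thus~\eqref{eq:ODE} can be solved for $\phi^{(2m)}$, and its solutions satisfy
\begin{equation}\label{eq:growth}
|\phi^{(N)}|\le K\Big(1+\sum_{j=1}^{N-1}|\phi^{(j)}|^{1/j}\Big)^N
\end{equation}
with $N=2m$ and $K=K(m,d)$. Bounds on $\phi',\dots,\phi^{(2m-1)}$ imply bounds on all higher derivatives.

Equation~\eqref{eq:ODE} is invariant under $\phi\mapsto-\phi$ and $\phi\mapsto\phi+\pi$. Its linearisation at the origin is $P_1(\p)\phi=0$. So the origin is hyperbolic, with unstable eigenvalues $1,3,\dots,2m-1$, and its unstable manifold $W^u(0)$ has dimension $m$.

We use two standard interpolation inequalities on an interval $J$ of length $h$. For $1\le j<k$ and $\eps>0$, and recalling that $|v|=1$,
\begin{align}
\sup_J|\phi^{(j)}|&\le C\Big(h^{-j}\osc_J\phi+h^{k-j}\sup_J|\phi^{(k)}|\Big),\label{eq:landau}\\
h^{2j}\int_J|v^{(j)}|^2&\le\eps h^{2k}\int_J|v^{(k)}|^2+C(\eps)h.\label{eq:interp}
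\end{align}

\begin{lemma}\label{lem:jet}
Let $N\ge2$, and let $\phi\in C^N(I)$ satisfy~\eqref{eq:growth} on an interval $I$.
\begin{enumerate}[(i)]
\item There is an $\eps_0=\eps_0(N,K)>0$ such that, if $I$ has length $h\le1$ and $\osc_I\phi\le\eps_0$, then $|\phi^{(j)}|\le(2/h)^j$ on $I$ for $1\le j<N$.
\item If $I$ is unbounded and $\int_J(\phi')^2\le E$ for all unit intervals $J\subset I$, then $|\phi^{(j)}|\le C(N,K,E)$ on $I$ for $1\le j<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $p=2(N-1)!$ and define $M\ge1/h$ by
\[
M^p=h^{-p}+\sum_{j=1}^{N-1}(\phi^{(j)})^{p/j}.
\]
Then $|\phi^{(j)}|\le M^j$ for $1\le j<N$, and $|\phi^{(N)}|\le CM^N$, where $C=C(N,K)$. Hence $|M'|\le CM^2$, that is, $1/M$ is $C$-Lipschitz.

Fix $s_0\in I$, put $M_0=M(s_0)$, and choose an interval $J\subset I$ of length $\delta/M_0$ containing $s_0$. For small $\delta$ we have $M\le2M_0$ on $J$, so~\eqref{eq:landau} gives
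\[
|\phi^{(j)}(s_0)|\le C(\delta^{-N}\eps_0+\delta)M_0^j.
\]
Choosing $\delta$ and then $\eps_0$ small, we get $M_0^p\le h^{-p}+M_0^p/2$. This proves (i). Part (ii) follows because the oscillation of $\phi$ on an interval of length $h\le1$ is at most $\sqrt{Eh}$.
\end{proof}

Gastel and Scheven~\cite{GS} proved that a H\"older continuous weakly $m$-polyharmonic map from an open subset of $\R^d$, $d\ge2m$, into a closed manifold is smooth. If $\Upsilon(\psi)\in H^m_{\rm loc}$, then $v\in H^m_{\rm loc}(\R)\subset C^1(\R)$. So an equivariant weak solution is smooth away from the origin, and $\phi$ solves~\eqref{eq:ODE} on $\R$. The next lemma gives a converse; compare~\cite[Theorem 1]{Co20}.

\begin{lemma}\label{lem:reg}
Let $\phi$ solve~\eqref{eq:ODE} on $\R$, and let $u=\Upsilon(\psi)$.
\begin{enumerate}[(i)]
\item If $\phi',\dots,\phi^{(m)}$ are bounded on $(-\infty,0]$, then $u$ is weakly $m$-polyharmonic on $\R^d$.
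\item If $\phi(s)\to0$ as $s\to-\infty$, then the orbit lies in $W^u(0)$, and $u$ is smooth and $m$-polyharmonic on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $D^ju=O(|x|^{-j})$ near the origin for $j\le m$. Since $d>2m$, this gives $u\in H^m_{\rm loc}$. Identity~\eqref{eq:weak} holds if $\zeta$ vanishes near the origin. Cutting off a general $\zeta$ at radius $\rho$ changes the integral by $O(\rho^{d-2m})$, so~\eqref{eq:weak} always holds.

In (ii), Lemma~\ref{lem:jet}(i) bounds all derivatives of $\phi$ near $-\infty$, and by~\eqref{eq:landau} they tend to zero. So the orbit lies in $W^u(0)$, and $\phi$ and its derivatives are $O(e^{s/2})$. Thus $Du=O(|x|^{-1/2})$ and $u$ is H\"older continuous. Now apply (i) and~\cite{GS}.
\end{proof}

Next, we derive the identity on which most of our estimates rest. Define
\[
T_\ell(\lambda):=\frac{P_\ell(0)-P_\ell(\lambda)}{\lambda}=(-1)^{m-1}\big(\lambda^{2m-1}+ma\lambda^{2m-2}+\cdots\big).
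\]
Multiplying~\eqref{eq:ODE} by $\phi'$ gives $f'P_1(\p)f+g'P_0(\p)g=0$. As $P_0(0)=0$, this reads
\begin{equation}\label{eq:poh}
f'\,T_1(\p)f'+g'\,T_0(\p)g'=cff'.
\end{equation}
For functions $\eta$ and $w$, repeated use of the product rule gives
\begin{equation}\label{eq:ibp}
\begin{gathered}
\eta\,w\,w^{(k)}=\sum_{2i\le k}\gamma_{k,i}\,\eta^{(k-2i)}(w^{(i)})^2+B_k',\\
\gamma_{2i,i}=(-1)^i,\qquad\gamma_{2i+1,i}=(-1)^{i+1}(i+\tfrac12).
\end{gathered}
\end{equation}
Here the $\gamma_{k,i}$ are constants, and $B_k$ is a linear combination of the products $\eta^{(p)}w^{(i)}w^{(j)}$ with $p+i+j=k-1$. The coefficient of $\eta(w^{(i)})^2$ in $B_{2i+1}$ is $(-1)^i/2$.

Applying this to~\eqref{eq:poh} with $\eta\ge0$, we obtain
\begin{equation}\label{eq:weighted}
\Big|\big(ma\eta-(m-\tfrac12)\eta'\big)|v^{(m)}|^2+B'\Big|\le C\eta+C\sum_{j=1}^{m-1}\ \sum_{p=0}^{2(m-j)+1}|\eta^{(p)}|\,|v^{(j)}|^2,
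\end{equation}
where $B$ collects the terms $B_k$. Moreover, $B(\tau)=\frac12\eta(\tau)|v^{(m)}(\tau)|^2$ whenever
\begin{equation}\label{eq:bc}
\phi'(\tau)=\dots=\phi^{(m-1)}(\tau)=0.
\end{equation}

\section{Uniform bounds on derivatives}\label{sec:bounds}
The two lemmas of this section hold for all $d>2m$. They need no monotone quantity.

\begin{lemma}\label{lem:apriori}
There is an $R_0=R_0(m,d)$ such that $|\phi^{(j)}|\le R_0$ for $1\le j<2m$, on the whole domain of $\phi$, in each of the following cases:
\begin{enumerate}[(i)]
\item $\phi$ is a solution on $(-\infty,\tau]$ that lies in $W^u(0)$ and satisfies~\eqref{eq:bc};
\item $\Upsilon(\psi)$ is weakly $m$-polyharmonic on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:jet}(ii), it suffices to bound the integral of $(\phi')^2=|v'|^2$ over unit intervals.

{\bf Case (i).} Take $\eta=\sech(s-s_0)$ with $s_0$ arbitrary. Then $|\eta'|\le\eta$ and $|\eta^{(p)}|\le C\eta$. Since $a\ge1$ and $B(\tau)\ge0$, integrating~\eqref{eq:weighted} gives
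\[
\frac12\int_{-\infty}^\tau\eta|v^{(m)}|^2\le C+C\sum_{j=1}^{m-1}\int_{-\infty}^\tau\eta|v^{(j)}|^2.
\]
All these integrals are finite. On each unit interval $\eta$ is comparable to a constant, so~\eqref{eq:interp} allows us to absorb the sum. Hence $\int_{-\infty}^\tau\eta|v^{(j)}|^2\le C$ for $1\le j\le m$, uniformly in $s_0$.

{\bf Case (ii).} Put $\rho=\max\{1-e^s,0\}$, $\eta=e^{as}\rho^{2m+1}$, and $I_j=\int_{-\infty}^0e^{as}\rho^{2j}|v^{(j)}|^2$. For $1\le j\le m$, Hardy's inequality in dimension $d>2m$ gives
\[
I_j\le C\sum_{i=1}^j\int_{|x|<1}|x|^{2i-2m}|D^iu|^2\,dx<\infty.
\]
We have $|\eta^{(p)}|\le Ce^{as}\rho^{2m+1-p}$ for $p<2m$, and
\[
ma\eta-(m-\tfrac12)\eta'=e^{as}\rho^{2m}\Big(\frac a2\rho+(m-\tfrac12)(2m+1)(1-\rho)\Big)\ge\frac12e^{as}\rho^{2m}.
\]
We cut off $\eta$ on $[-n-1,-n]$ and integrate~\eqref{eq:weighted}. The terms containing derivatives of the cut-off tend to zero as $n\to\infty$, because the $I_j$ are finite. Therefore $I_m\le C+C\sum_{j=1}^{m-1}I_j$.

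Now apply~\eqref{eq:interp} on the intervals $[-k-1,-k]$ and $[-2^{1-k},-2^{-k}]$, $k\ge1$. On each of them $\rho$ is comparable to the length, and $e^{as}$ to a constant. Summing gives $I_j\le\eps I_m+C(\eps)$ for $j<m$. Hence $I_1\le C$, and so $\int_{-2}^{-1}|v'|^2\le C$. Dilating $u$ gives the same bound on every unit interval.
\end{proof}

The second lemma is a version of the Pohozaev argument for maps with constant boundary values; see~\cite{KW} for harmonic maps.

\begin{lemma}\label{lem:rigid}
In case (i) of Lemma~\ref{lem:apriori}, if $\phi(\tau)\in\pi\Z$, then $\phi\equiv0$.
\end{lemma}

\begin{proof}
Put $Y_1=e^{as/2}f$ and $Y_0=e^{as/2}(g-g(\tau))$. These functions and their derivatives decay exponentially at $-\infty$, and $Y_\ell^{(k)}(\tau)=0$ for $0\le k<m$. Since $P_0(\p)$ annihilates constants,
\[
0=e^{as}\big(f'P_1(\p)f+g'P_0(\p)g\big)=\sum_\ell\big(Y_\ell'-\tfrac a2Y_\ell\big)P_\ell(\p-\tfrac a2)Y_\ell.
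\]
Furthermore,
\[
P_\ell(\lambda-\tfrac a2)=\prod_{j=0}^{m-1}\big((\ell+2j+\tfrac a2)^2-\lambda^2\big)=\sum_{k=0}^mb_{\ell,k}(-\lambda^2)^k,
\]
with $b_{\ell,k}>0$ and $b_{\ell,m}=1$. Integration gives
\[
0=-\frac12\sum_\ell Y_\ell^{(m)}(\tau)^2-\frac a2\sum_{\ell,k}b_{\ell,k}\int_{-\infty}^\tau(Y_\ell^{(k)})^2.
\]
So $v$ is constant, and $\phi\equiv\phi(-\infty)=0$.
\end{proof}

\section{Existence of entire solutions}\label{sec:exist}
We obtain an entire solution as a limit of solutions satisfying~\eqref{eq:bc}.

\begin{lemma}\label{lem:approx}
There are $\tau_n\to\infty$ and solutions $\phi_n$ on $(-\infty,\tau_n]$, as in Lemma~\ref{lem:apriori}(i), such that $\phi_n(\tau_n)\in[0,\pi]$ and $\phi_n$ converges in $C^\infty_{\rm loc}(\R)$ to a non-trivial solution in $W^u(0)$.
\end{lemma}

\begin{proof}
Let $\cD$ be a small closed $m$-dimensional disc about the origin in the local unstable manifold. For $z\in\cD$, let $\phi_z$ be the solution with initial data $z$ at $s=0$.

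Multiply the vector field of~\eqref{eq:ODE} by a smooth, compactly supported function $\chi\ge0$ of $(\phi',\dots,\phi^{(2m-1)})$ that equals one on $[-R_0,R_0]^{2m-1}$. The modified flow is complete. Its orbits starting in $\cD$ are reparametrised pieces of the original orbits. For $\tau>0$, let $\beta_\tau:\cD\to\R^m$ consist of the first $m$ components of the modified time-$\tau$ map. Let $\Gamma=[0,\pi]\times\{0\}\subset\R^m$.

If $\beta_\tau(z)\in\Gamma$, then $\phi_z$ satisfies~\eqref{eq:bc} at the corresponding original time. By Lemma~\ref{lem:apriori}, $\chi=1$ along the orbit up to that time, which is therefore $\tau$. Lemma~\ref{lem:rigid} now shows that $(\pi,0,\dots,0)$ has no preimage, and that the only preimage of $0$ is $0$. The derivative $D\beta_\tau(0)$ is invertible, because the Wronskian of $e^s,e^{3s},\dots,e^{(2m-1)s}$ does not vanish.

So the Brouwer degree of $\beta_\tau$ is $\pm1$ at one end of $\Gamma$ and $0$ at the other. Hence $\beta_\tau(z_\tau)\in\Gamma$ for some $z_\tau\in\p\cD$. Choose $\tau_n\to\infty$ with $z_{\tau_n}\to z\in\p\cD$. By Lemma~\ref{lem:apriori}, the corresponding solutions converge to $\phi_z$, which exists on all of $\R$. It is non-trivial since $z\ne0$.
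\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Apply Lemma~\ref{lem:reg}(ii) to the limit in Lemma~\ref{lem:approx}.
\end{proof}

\section{Entire solutions are heteroclinic orbits}\label{sec:hetero}
In this section we construct a monotone energy, and prove parts (i) and (ii) of Theorem~\ref{thm:class}. For $z\ne0$ in the closed first quadrant, set
\[
\theta(z):=\sum_{j=0}^{m-1}\big(\arg(z+2j)-\arg(z+a+2j)\big).
\]
For $\xi>0$ we have $\theta(\ell+i\xi)>0$, and
\begin{equation}\label{eq:phase}
P_\ell(i\xi)=|P_\ell(i\xi)|e^{-i\theta(\ell+i\xi)},\qquad\Re T_\ell(i\xi)=\frac{|P_\ell(i\xi)|}{\xi}\sin\theta(\ell+i\xi).
\end{equation}

\begin{lemma}\label{lem:symbol}
If~\eqref{eq:range1} holds, then $\inf_{\xi\in\R}\Re T_\ell(i\xi)>0$ for $\ell=0,1$.
\end{lemma}

\begin{proof}
First we show that $\theta(i\xi)<\pi$ for $\xi>0$. If $m=2$ or $a\le4$, then $\theta(i\xi)\le\arg(i\xi)+\arg(2+i\xi)<\pi$. For $a\le4$ this follows on replacing $a$ by $4$, which makes the sum telescope. If $m=3$, then with $b=d-4$,
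\[
\Re T_0(i\xi)=(b-2)\big(3\xi^4-(b^2-16b-12)\xi^2+8b(b+2)\big).
\]
This is positive for $3\le b\le26$, since there $b^2-16b-12<10b<\sqrt{96b(b+2)}$. As $\theta(i\xi)\to\pi/2$ when $\xi\searrow0$, the claim follows from~\eqref{eq:phase}.

The function $\theta$ is bounded and harmonic in the quadrant, and it vanishes on the positive real axis. The maximum principle gives $\theta(1+i\xi)<\pi$. So the even polynomials $\Re T_\ell(i\xi)$ are positive for $\xi\ne0$. Their leading term is $ma\xi^{2m-2}$. Finally, $T_0(0)>0$, and
\[
T_1(0)=c\sum_{j=0}^{m-1}\Big(\frac1{1+2j}-\frac1{a+1+2j}\Big)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:energy}
Assume~\eqref{eq:range1}. There are $\delta>0$ and a quadratic form $Q$ such that
\[
\Energy[\phi]:=\tfrac c2\sin^2\phi-Q(v',\dots,v^{(2m-1)})
\]
satisfies $\p_s\Energy[\phi]\ge\delta(\phi')^2$ along solutions of~\eqref{eq:ODE}. Moreover, $\Energy[\phi](\tau)\le c/2$ whenever~\eqref{eq:bc} holds.
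\end{lemma}

\begin{proof}
Choose $\delta>0$ below both infima in Lemma~\ref{lem:symbol}. The positive even polynomial $\Re T_\ell(i\xi)-\delta$ factors as $|q_\ell(i\xi)|^2$, where $q_\ell$ is a real polynomial of degree $m-1$.

We use~\eqref{eq:ibp} with $\eta=1$. Up to a total derivative, both $wT_\ell(\p)w$ and $\delta w^2+(q_\ell(\p)w)^2$ equal $\sum_jt_j(w^{(j)})^2$, where $\sum_jt_j\xi^{2j}=\Re T_\ell(i\xi)$. For the second expression, the differentiated quantity involves only $w,\dots,w^{(m-2)}$. Thus
\[
wT_\ell(\p)w=\delta w^2+(q_\ell(\p)w)^2+(Q_\ell[w])',
\]
where the quadratic form $Q_\ell[w]$ equals $\frac12(w^{(m-1)})^2$ wherever $w=\dots=w^{(m-2)}=0$. Take $Q=Q_1[f']+Q_0[g']$ and use~\eqref{eq:poh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
By Lemma~\ref{lem:apriori}(ii), all derivatives of $\phi$ are bounded, and hence so is $\Energy[\phi]$. From here we argue as in~\cite[Section 6]{Co20}. Lemma~\ref{lem:energy} gives $\phi'\in L^2(\R)$, so by~\eqref{eq:landau} all derivatives of $\phi$ tend to zero at $\pm\infty$. Then~\eqref{eq:ODE} shows that $\sin2\phi\to0$. Thus $\phi$ has limits $\phi_\pm\in\frac\pi2\Z$ at $\pm\infty$.

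Since $\phi$ is not constant, Lemma~\ref{lem:energy} gives $\sin^2\phi_-<\sin^2\phi_+$. So $\phi_-$ is a pole and $\phi_+$ is an equator. Smoothness follows from Lemma~\ref{lem:reg}(ii), applied to $\phi-\phi_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(ii)]
Let $\phi_n\to\phi$ be as in Lemma~\ref{lem:approx}. By part (i), $\phi$ converges to an equator $\phi_+$. Choose $s_n\le\tau_n-1$ tending to infinity so slowly that $\phi_n(s_n)\to\phi_+$ and $\Energy[\phi_n](s_n)\to c/2$. By Lemma~\ref{lem:energy},
\[
\delta\int_{s_n}^{\tau_n}(\phi_n')^2\le\frac c2-\Energy[\phi_n](s_n)\to0.
\]
By Lemma~\ref{lem:apriori}(i) and~\eqref{eq:landau}, each derivative of $\phi_n$ tends to zero uniformly on $[s_n,\tau_n]$. By~\eqref{eq:ODE}, so does $\sin2\phi_n$. Since the zeros of $\sin2\phi$ are discrete, $\phi_n(\tau_n)\to\phi_+$. Hence $\phi_+\in[0,\pi]$, and so $\phi_+=\pi/2$.
\end{proof}

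\section{Orbits do not return to a pole}\label{sec:return}
To prove Theorem~\ref{thm:class}(iii), we compare~\eqref{eq:poh} with a second-order identity. In this section $\eta(s):=(1+e^{2s})^{-1}$. We need two preparatory lemmas.

\begin{lemma}\label{lem:twolines}
Let $T$ be a real polynomial with $\Re T(i\xi)\ge0$ and $\Re T(1+i\xi)\ge0$ for $\xi\in\R$. Suppose that $w$ and all its derivatives are bounded on $\R$ and decay exponentially at $-\infty$. Then $\int_\R\eta\,w\,T(\p)w\ge0$. The inequality is strict if $\Re T(i\xi)>0$ for all $\xi$ and $w\not\equiv0$.
\end{lemma}

\begin{proof}
Both $h=\eta w$ and $k=e^sh$ are Schwartz functions, and $w=h+e^sk$. Hence
\[
\int\eta\,w\,T(\p)w=\int h\,T(\p)h+\int k\,T(\p+1)k.
\]
The claim follows from Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem:lineone}
If~\eqref{eq:range2} holds, then $\Re T_0(1+i\xi)\ge0$ and $\Re T_1(1+i\xi)\ge c$ for all $\xi\in\R$.
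\end{lemma}

\begin{proof}
We may assume that $\xi>0$.

{\bf The bound on $T_0$.} We have
\[
T_0(1+i\xi)=\prod_{j=0}^{m-2}(2j+1-i\xi)\prod_{j=0}^{m-1}(a+1+2j+i\xi).
\]
If $a\le2$, then $2j+1<a+1+2j\le2j+3$. So the argument of the product lies between $-\arctan\xi$ and $\arctan(\xi/(a+2m-1))$, and its real part is positive. If $m=2$, the real part is $(a+1)(a+3)+(2a+3)\xi^2$. If $m=3$, then with $b=d-3\in\{4,\dots,17\}$ it is
\[
(3b-4)\xi^4-\kappa\xi^2+3b(b^2-4),\qquad\kappa=b^3-12b^2+5b+16.
\]
We need $\kappa<2\sqrt{3b(3b-4)(b^2-4)}$. For $b\le11$ we have $\kappa<0$. For $12\le b\le15$ we have $\kappa\le766$, while the right side exceeds $800$. For $b=16$ and $17$ we have $\kappa=1120$ and $1546$, while the right side exceeds $1400$ and $1600$, respectively.

{\bf The bound on $T_1$.} From the definition of $T_1$,
\[
\Re T_1(1+i\xi)=\frac{c+\xi\Im H}{1+\xi^2},\qquad H:=(1+i\xi)\prod_{j=1}^{m-1}(2j+i\xi)\prod_{j=1}^{m}(a+2j-i\xi).
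\]
So we must show that $\Im H\ge c\xi$.

If $a=1$, then $c=(2m)!$ and $H=(2m+1+\xi^2+2mi\xi)H_1$, where
\[
H_1=\prod_{j=1}^{m-1}(2j+i\xi)(2j+1-i\xi).
\]
The argument of $H_1$ is an alternating sum of decreasing terms, and lies in $[0,\arg(2+i\xi)]$. Hence $\Im H_1\ge0$ and $\Re H_1\ge2|H_1|/|2+i\xi|\ge(2m-1)!$. This gives $\Im H\ge c\xi$.

If $a=2$, then
\[
\frac{\Im H}\xi=\big(12m^2+4m-4+(4m-1)\xi^2\big)\prod_{j=2}^{m-1}(4j^2+\xi^2)\ge(12m^2-3)\prod_{j=2}^{m-1}(4j^2-1)=c.
\]

If $m=2$, then $\Im H/\xi-c=(2a+3)(1+\xi^2)$. If $m=3$, then with $b=d-2\in\{5,\dots,18\}$,
\[
\Im H/\xi-c=(1+\xi^2)\big((3b-7)\xi^2+b^2(21-b)-41b-13\big).
\]
This is positive because $b(21-b)\ge54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(iii)]
By Lemmas~\ref{lem:symbol} and~\ref{lem:lineone}, we may apply Lemma~\ref{lem:twolines} to $T_1(\lambda)-c\lambda$ with $w=f'$, and to $T_0$ with $w=g'$. The second inequality is strict. So~\eqref{eq:poh} gives $\int\eta ff'>\int\eta f'f''$. Since $\eta'=-\frac12\sech^2s$, this means that
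\[
\int_\R\big((f')^2-f^2\big)\sech^2s\,ds<0.
\]
If $f(0)=0$, however, an integration by parts shows that this integral equals
\[
\int_\R(f'-f\coth s)^2\sech^2s\,ds\ge0.
\]
So $f(0)\ne0$. By translation invariance, $\sin\phi$ never vanishes. Thus $0<|\phi|<\pi$, and the limiting equator is $\pm\pi/2$.
\end{proof}

\section{Non-convergent smooth solutions in high dimensions}\label{sec:larged}
In this section we prove Theorem~\ref{thm:larged}. We fix $m\ge3$ and put $\eps=1/a$ and $n=\lfloor m/2\rfloor$. Constants depend only on $m$. We have
\[
\eps^mP_\ell(\lambda)=A_\ell(\lambda)\prod_{j=0}^{m-1}\big(1+\eps(\ell+2j+\lambda)\big),\qquad A_\ell(\lambda):=\prod_{j=0}^{m-1}(\ell+2j-\lambda).
\]
Write $X=(\phi,\hat X)$ with $\hat X=(\phi',\dots,\phi^{(m-1)})$, and define $G_0$ by
\[
gA_1(\p)f-fA_0(\p)g=(-1)^m\big(\phi^{(m)}-G_0(X)\big).
\]
We begin with a slow manifold reduction in the sense of Fenichel~\cite{Fe}.

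\begin{lemma}\label{lem:slow}
Fix $R>0$. For small $\eps$ there is a $G_\eps\in C^2(\R^m)$ such that every solution of
\begin{equation}\label{eq:slow}
\phi^{(m)}=G_\eps(X)
\end{equation}
with $|\hat X|\le R$ solves~\eqref{eq:ODE}. The function $G_\eps$ is odd in $X$, is $\pi$-periodic in $\phi$, and vanishes at the poles and equators. Moreover, $\|G_\eps-G_0\|_{C^1(\R^m)}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $y_j=\eps^j\phi^{(m+j)}$ for $0\le j\le m$. The coefficient of $\lambda^{m+j}$ in $(-\eps)^mP_\ell$ is $\eps^j\big(\binom mj+O(\eps)\big)$, with no error if $j=m$. A monomial of weight at most $2m$ contains at most one derivative of order greater than $m$. Hence~\eqref{eq:ODE} takes the form
\[
\sum_{j=0}^m\binom mjy_j=G_0(X)+\eps F_0(X,y_0,\dots,y_{m-1},\eps),
\]
with $F_0$ smooth and periodic in $\phi$. In terms of $Y=(y_0-G_0(X),y_1,\dots,y_{m-1})$ and the time $s/\eps$, this becomes
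\[
\dot X=\eps F_1(X,Y),\qquad\dot Y=MY+\eps F_2(X,Y,\eps),
\]
where the matrix $M$ has characteristic polynomial $(1+\lambda)^m$. We multiply $F_1$ and $F_2$ by an even, compactly supported cut-off in $(\hat X,Y)$ that equals one when $|\hat X|\le R$ and $|Y|\le1$.

We use the global centre manifold theorem~\cite{Va} in the following form. If the system $\dot X=0$, $\dot Y=MY$ is perturbed by terms that are bounded in $C^2$ and have a sufficiently small Lipschitz constant, then the complete orbits with bounded $Y$ form the graph of a function of $X$ that is bounded in $C^2$. We apply it with a large fixed multiple of $\eps$ adjoined to $X$, and cut off in this variable too. This gives invariant graphs $Y=h_\eps(X)$ with $h_0=0$, and hence $\|h_\eps\|_{C^1}\to0$.

By their characterisation, these graphs contain the equilibria, and are invariant under $(X,Y)\mapsto-(X,Y)$ and $\phi\mapsto\phi+\pi$. We let $G_\eps$ be the sum of $G_0$ and the first component of $h_\eps$.
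\end{proof}

For the reduced equation, only $n\le m-2$ boundary conditions are needed for an a priori bound. This is the source of the additional solutions.

\begin{lemma}\label{lem:slowbound}
There is an $R_1=R_1(m)$ with the following property. Suppose that $\phi\in C^m((-\infty,\tau])$, that $\hat X$ is bounded, that $|\phi^{(m)}-G_0(X)|\le1$, and that $\phi'(\tau)=\dots=\phi^{(n)}(\tau)=0$. Then $|\hat X|\le R_1$.
\end{lemma}

\begin{proof}
Set
\[
S_\ell(\lambda)=(-1)^m\frac{A_\ell(\lambda)-A_\ell(0)}\lambda=\lambda^{m-1}-m(m-1+\ell)\lambda^{m-2}+\cdots.
\]
As in~\eqref{eq:poh}, we have $|f'S_1(\p)f'+g'S_0(\p)g'|\le C|\phi'|$. Multiply by $\eta=\sech(s-s_0)$ and integrate over $(-\infty,\tau]$, using~\eqref{eq:ibp}. Each boundary term contains a component of one of $v',\dots,v^{(n)}$ at $\tau$, and so vanishes.

If $m=2n+1$, the highest-order term is $(-1)^n\eta|v^{(n+1)}|^2$. If $m=2n$, the highest-order terms are $(f^{(n)})^2$ and $(g^{(n)})^2$, with coefficients
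\[
(-1)^n\big(m(m-1+\ell)\eta+(n-\tfrac12)\eta'\big).
\]
In both cases, since $|\eta'|\le\eta$ and $m-n\ge2$,
\[
\int_{-\infty}^\tau\eta|v^{(m-n)}|^2\le C+C\sum_{j=1}^{m-n-1}\int_{-\infty}^\tau\eta|v^{(j)}|^2.
\]
We conclude as in Lemma~\ref{lem:apriori}(i), using Lemma~\ref{lem:jet} with $N=m$.
\end{proof}

When $\eps=0$, the poles are sources of~\eqref{eq:slow}, with eigenvalues $1,3,\dots,2m-1$. The eigenvalues at an equator are the roots of $A_0(\lambda)=A_1(0)$.

\begin{lemma}\label{lem:roots}
Fewer than $m/2$ of these roots, counted with multiplicity, have $\Re\lambda\le0$. The root $-1$ is simple, and all other roots have $\Re\lambda>-1$.
\end{lemma}

\begin{proof}
With $z=-\lambda$ and $p(z)=\prod_{j=0}^{m-1}(z+2j)$, the equation is $p(z)=p(1)$. If $\Re z\ge1$ and $z\ne1$, then $|p(z)|>p(1)$.

The closed first quadrant without the origin is convex, and on it the derivative of $\sum_j\log(z+2j)$ has positive real part. So this function is injective there. The roots in the quadrant are therefore simple, and correspond to distinct integers $k\ge0$ through $\sum_j\arg(z+2j)=2\pi k$. The root $z=1$ corresponds to $k=0$.

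Each such root has $|z|^2<4m$, since otherwise $|z+2j|^2\ge4m+4j^2>(2j+1)^2$ for all $j<m$. Hence $\arg(z+2j)<\arctan(\sqrt m/j)$ for $j\ge1$. For $j=m-1$ this is at most $\pi/4$. For $2\le j\le m-2$, the bounds for $j$ and $m-j$ add up to at most $\pi/2$, because $j(m-j)\ge m$. The terms $j=0,1$ contribute less than $\pi$. Thus $k<(m+2)/8$.

If $m\le6$, it follows that $z=1$ is the only root with $\Re z\ge0$. If $m\ge7$, there are fewer than $1+(m+2)/4<m/2$ such roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:larged}]
The orbits of~\eqref{eq:slow} constructed below satisfy bounds on $\hat X$ that depend only on $m$. We fix $R$ larger than these bounds, and then take $\eps$ small. In particular, $|G_\eps-G_0|\le1$. By Lemmas~\ref{lem:slow} and~\ref{lem:reg}(ii), the orbits give smooth $m$-polyharmonic maps.

A quadratic Lyapunov function at the source $X=0$ provides a small solid ellipsoid $\cD$ about the origin with the following property, for all small $\eps\ge0$. The flow of~\eqref{eq:slow} crosses $\p\cD$ transversally outwards, and all orbits in $\cD$ tend to $0$ as $s\to-\infty$. Distinct points of $\p\cD$ therefore lie on distinct orbits.

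{\bf Part (i).} Let $\Sigma$ be the set of points of $\p\cD$ whose orbits exist and satisfy $|\hat X|\le R_1$ for all time. We claim that $\Sigma$ meets every $(n+1)$-dimensional linear subspace $V\subset\R^m$.

Multiply the vector field by an even, compactly supported cut-off in $\hat X$ that equals one for $|\hat X|\le R_1$. The modified flow is complete and odd. For each $\tau>0$, the Borsuk--Ulam theorem gives a point of the $n$-sphere $V\cap\p\cD$ whose image at time $\tau$ has $\phi'=\dots=\phi^{(n)}=0$. By Lemma~\ref{lem:slowbound}, this orbit satisfies $|\hat X|\le R_1$ up to that time, so the cut-off has no effect on it. Letting $\tau\to\infty$ along a subsequence proves the claim.

A uniformly random $V$ meets a ball of radius $\rho$ centred on $\p\cD$ with probability at most $C\rho^{m-n-1}$. Hence the Hausdorff measure $\mathcal H^{m-n-1}(\Sigma)$ is positive. Note that $m-n-1\ge1$.

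Suppose that $\phi$ has a finite limit at $+\infty$ along an orbit through $\Sigma$. By~\eqref{eq:landau}, $X$ converges to an equilibrium. This is a constant solution of~\eqref{eq:ODE} and is not a source, so it is an equator. The orbit eventually lies in a local $C^1$ centre-stable manifold of that equator. By Lemma~\ref{lem:roots} and continuity of eigenvalues, this manifold has dimension at most $m-n-1$ for small $\eps$. Its backward images under the flow meet $\p\cD$ transversally. So the points of $\Sigma$ with convergent $\phi$ lie in countably many $C^1$ manifolds of dimension at most $m-n-2$. The remaining points have positive $\mathcal H^{m-n-1}$-measure, and in particular form an uncountable set.

{\bf Part (ii).} For $\phi=\arctan e^s$ we have $f=e^sg$, and so $A_1(\p)f=e^sA_0(\p)g$. Thus $\phi$ solves~\eqref{eq:slow} with $\eps=0$. It passes through the interior of $\cD$, and approaches $\pi/2$ at the rate $e^{-s}$. By Lemma~\ref{lem:roots}, it is a branch of the one-dimensional strong stable manifold of this equator. Compact pieces of that manifold vary continuously under $C^1$-small perturbations. So for small $\eps$ it still meets the interior of $\cD$.

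{\bf Part (iii).} Let $m=3$. Then
\[
G_0=(6+3g^2)\phi''+(\phi')^3-3fg(\phi')^2-(8+15g^2)\phi'+15fg.
\]
Put $\sigma=fg\in[-\frac12,\frac12]$ and $Z=\phi'-\sigma$. We use $(\phi,Z,Z')$ as coordinates. A direct computation turns~\eqref{eq:slow} into
\begin{equation}\label{eq:Z}
Z''=(7+g^2)Z'-\beta Z+(G_\eps-G_0),\qquad\beta:=15-(Z+\sigma)(Z+3\sigma).
\end{equation}

First let $\eps=0$, and set $U=Z'-3Z$ and $E=U^2+3Z^2$. Then
\[
\tfrac12E'=(4+g^2)U^2+\big(3g^2+(Z+\sigma)(Z+3\sigma)\big)UZ+9Z^2.
\]
Where $E\le12$ we have $|Z|\le2$, so the middle coefficient has modulus at most $47/4<12$. Hence $E'\ge E/C$ there.

Take a loop $\{\phi=0,\ E=\text{const}>0\}$ in the interior of $\cD$, and follow each of its points until $E=12$. The projection of the resulting loop to the $(Z,Z')$-plane winds once around the ellipse $E=12$. The loop therefore contains a path $\gamma$ whose projection joins $(1,0)$ to $(2,6)$ within the arc of the ellipse lying in $[1,2]\times[0,6]$. By compactness, for small $\eps$ the backward orbits of the points of $\gamma$ still reach $\cD$ in bounded time, with $E\le13$ along the way.

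Now consider the region $\{1\le Z\le6,\ -30\le Z'\le6\}$, which contains $\gamma$. In it,
\[
-203\le\beta Z\le Z(15+2Z-Z^2)\le36.
\]
Also $\beta>11$ when $Z=1$, and $\beta\le-9$ when $Z=6$. By~\eqref{eq:Z}, $Z''>0$ when $Z'=6$ or $(Z,Z')=(6,0)$, and $Z''<0$ when $Z'=-30$ or $(Z,Z')=(1,0)$. So orbits leave the region immediately through the two disjoint closed parts
\[
\{Z'=6\}\cup\{Z=6,\ Z'\ge0\}\qquad\text{and}\qquad\{Z'=-30\}\cup\{Z=1,\ Z'\le0\}
\]
of its boundary, and they enter strictly through the rest.

We finish with Wa\.zewski's argument. The points of $\gamma$ whose orbits first leave through a given part form a relatively open set. The two sets are disjoint, and each contains an endpoint of $\gamma$. By connectedness, some orbit never leaves. Along it $\phi'=Z+\sigma\ge1/2$.
\end{proof}

\section{Rotating solutions for large \texorpdfstring{$m$}{m}}\label{sec:largem}
Finally, we prove Theorem~\ref{thm:largem} by finding a solution close to $\phi=\omega s$. Throughout this section
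\[
a\ge5\qquad\text{and}\qquad\omega\ge am/10\ge m/2.
\]
Constants, including those implicit in $\asymp$, are absolute. The symbol $o(1)$ refers to $m\to\infty$, uniformly in $a$ and $\omega$. Define
\[
L(\xi)=\frac12\int_0^{2m}\log(b^2+\xi^2)\,db,\qquad\Omega_k=e^{L((2|k|+1)\omega)-L(\omega)}\quad(k\in\Z),
\]
and, for odd $j$,
\[
p_j=\frac{(P_1+P_0)(ij\omega)}{2e^{L(\omega)}},\qquad q_j=\frac{(P_1-P_0)(ij\omega)}{2e^{L(\omega)}}.
\]

\begin{lemma}\label{lem:weights}
There is an absolute constant $\kappa<1$ such that, for large $m$:
\begin{enumerate}[(i)]
\item $\Omega_k$ increases with $|k|$, $\Omega_1\ge3^{m/2}$, and $\Omega_{j+k}\le e^{-m/6}\Omega_j\Omega_k$ for $j,k\ge1$;
\item $|\theta(i\xi)-\theta(1+i\xi)|\le\pi/3$ for $\xi\ge\omega$, $|q_j|\le\kappa|p_j|$ for odd $j$, and $|p_{\pm(2k+1)}|\asymp\Omega_k$ for $k\ge0$;
\item $|p_{2k+1}+p_{2k-1}|\ge(1-o(1))(|p_{2k+1}|+|p_{2k-1}|)$, uniformly in $k\ne0$; and
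\item $\theta(\ell+iam/10)>\pi+1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $L'(\xi)=\arctan(2m/\xi)$. So $L$ is concave, and $\xi L'(\xi)\ge m/2$ for $\xi\ge m/2$. The latter gives
\begin{equation}\label{eq:ratio}
\frac{\Omega_k}{\Omega_{k-1}}\ge\Big(\frac{2k+1}{2k-1}\Big)^{m/2}\quad\text{for }k\ge1.
\end{equation}
By concavity, for $j,k\ge1$,
\[
\log\frac{\Omega_j\Omega_k}{\Omega_{j+k}}\ge2L(3\omega)-L(\omega)-L(5\omega)\ge4\omega^2\frac{2m}{25\omega^2+4m^2}\ge\frac{8m}{41}>\frac m6.
\]

(ii) Let $\xi\ge\omega$. The function $b\mapsto\frac12\log(b^2+\xi^2)$ has Lipschitz constant $1/(2\xi)$. Comparing term by term gives
\[
\big|\log|P_\ell(i\xi)|-L(\xi)\big|\le\frac{m(a+2)}\xi\le14.
\]
Next, $\theta(i\xi)-\theta(1+i\xi)$ is a difference of two non-negative sums, each at most
\[
\sum_{j\ge0}\frac{\xi}{4j^2+\xi^2}\le\frac1\xi+\frac\pi4\le\frac\pi3.
\]
By~\eqref{eq:phase}, $P_1(i\xi)/P_0(i\xi)$ therefore lies in a fixed compact subset of the open right half-plane. This proves (ii).

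(iii) By conjugation we may take $k\ge1$. If $k\le\sqrt m$, then $|p_{2k-1}/p_{2k+1}|=o(1)$ by (ii) and~\eqref{eq:ratio}. For $k>\sqrt m$ we use
\begin{equation}\label{eq:thetaint}
\theta(\ell+i\xi)=\sum_{j=0}^{m-1}\int_{\ell+2j}^{\ell+2j+a}\frac{\xi\,db}{b^2+\xi^2}\le\frac{am}\xi.
\end{equation}
It shows that both $p_{2k\pm1}$ have argument $O(1/k)=o(1)$.

(iv) Let $\xi=am/10$. Then $a+1\le12\xi/m$, so~\eqref{eq:thetaint} gives
\[
\Big(1+\frac{12}m\Big)^2\theta(\ell+i\xi)\ge\sum_{j=0}^{m-1}\frac{a\xi}{4j^2+\xi^2}\ge\frac a2\arctan\frac{20}a\ge\frac52\arctan4>3.3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largem}]
We look for $\phi=t+h(t)$, where $t=\omega s$ and $h$ is $\pi$-periodic. Let $\cA$ and $\cY$ be the Banach spaces of functions $y=\sum_ky_ke^{2ikt}$ with norms $\sum|y_k|$ and $\sum\Omega_k|y_k|$, respectively. Let $\cA_0$ and $\cY_0$ consist of their real-valued elements of mean zero, and let $\Pi$ subtract the mean. Note that $\cA$ is a Banach algebra. Also $\cY\subset C^{2m}$, since $\Omega_k$ grows like $|k|^{2m}$.

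Define
\[
K_1e^{2ikt}=p_{2k+1}e^{2ikt},\qquad K_2e^{2ikt}=q_{2k+1}e^{2i(k+1)t},\qquad K=K_1+K_2.
\]
By Lemma~\ref{lem:weights}, these operators are uniformly bounded from $\cY$ to $\cA$. Using $g+if=e^{it}e^{ih}$, we find that the left side of~\eqref{eq:ODE}, divided by $e^{L(\omega)}$, is
\[
\cF(h)=\Im\big(e^{-ih}K_1e^{ih}+e^{ih}K_2e^{ih}\big).
\]

{\bf Step 1.} We solve $\Pi\cF(h)=0$. Write $\cF(h)=\Im K1+\Re Kh+\cR(h)$, where
\[
\cR(h)=\Im\big(K(e^{ih}-1-ih)+(e^{-ih}-1)K_1e^{ih}+(e^{ih}-1)K_2e^{ih}\big).
\]
For $h,h_1,\dots,h_r\in\cY_0$, Lemma~\ref{lem:weights}(i) gives
\[
\|h\|_\cA\le3^{-m/2}\|h\|_\cY,\qquad\|h_1\cdots h_r\|_\cY\le e^{-(r-1)m/6}\prod_j\|h_j\|_\cY.
\]
Expanding the exponentials, we see that $\cR:\cY_0\to\cA$ has Lipschitz constant $o(1)$ on every ball of fixed radius about zero. Also $\cR(0)=0$.

For $h=\sum_{k\ne0}h_ke^{2ikt}\in\cY_0$ we have
\[
\Re Kh=\frac12\sum_{k\ne0}h_k\Big((p_{2k+1}+p_{2k-1})e^{2ikt}+q_{2k+1}e^{2i(k+1)t}+q_{2k-1}e^{2i(k-1)t}\Big).
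\]
By parts (ii) and (iii) of Lemma~\ref{lem:weights}, the diagonal part is an isomorphism from $\cY_0$ to $\cA_0$ with uniformly bounded inverse. The off-diagonal part, composed with this inverse, has norm at most $\kappa+o(1)<1$. So $h\mapsto\Pi\Re Kh$ has a uniformly bounded inverse.

For large $m$, the contraction principle now gives $h_\omega\in\cY_0$ with $\|h_\omega\|_\cY\le C$ and $\Pi\cF(h_\omega)=0$. For fixed $m$ and $a$, the space $\cY$ is independent of $\omega$, and its norm and the operators $K_1,K_2$ vary continuously with $\omega$. So $h_\omega$ is continuous in $\omega$.

{\bf Step 2.} The function $\cF(h_\omega)$ is a constant $\mu(\omega)$, which is continuous in $\omega$. The mean of $\Re Kh_\omega$ is $O(1/\Omega_1)$, and so
\[
\mu(\omega)=\Im p_1+o(1).
\]
By~\eqref{eq:phase} and Lemma~\ref{lem:weights}(ii), $p_1=|p_1|e^{-i\vartheta(\omega)}$, where $|p_1|\asymp1$ and $\vartheta(\omega)$ is continuous and lies between $\theta(i\omega)$ and $\theta(1+i\omega)$. Lemma~\ref{lem:weights}(iv) gives $\vartheta(am/10)>\pi+1/10$, while $\vartheta(\omega)\to0$ as $\omega\to\infty$ by~\eqref{eq:thetaint}. So $\vartheta$ takes both values $\pi\pm1/10$.

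For $m\ge m_0$, with $m_0$ independent of $a$, the function $\mu$ has opposite signs at these two frequencies. Hence $\mu(\omega)=0$ for some $\omega$. Then $\phi(s)=\omega s+h_\omega(\omega s)$ solves~\eqref{eq:ODE}, and $\phi(s+\pi/\omega)=\phi(s)+\pi$. By Lemma~\ref{lem:reg}(i), $\Upsilon(\psi)$ is weakly $m$-polyharmonic on $\R^d$. The theorem follows with $\Lambda=e^{\pi/\omega}$.
\end{proof}

\end{document}
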